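\documentclass[11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Adm}{\mathcal{A}_k^P}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\rd}[1]{\lceil #1\rceil_k}
\newcommand{\Ro}{\mathrm{R}_0}
\newcommand{\Rev}{\mathrm{R}_{\mathrm{even}}}
\newcommand{\Rod}{\mathrm{R}_{\mathrm{odd}}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
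\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\begin{frontmatter}
\title{Sugihara Algebras: Admissibility Algebras and Optimal Bases of Admissible Rules, With and Without Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrer and Priestley found the smallest algebra on which admissibility can be tested in each quasivariety generated by a finite Sugihara chain. We extend their theorem to every quasivariety of Sugihara algebras, including the variety that models R-mingle itself, and to rules with parameters. In all these cases we also give an explicit basis of admissible rules. For R-mingle without parameters the basis consists of two rules in at most three variables, and neither number can be lowered. With $m\geq1$ parameters the least size of a basis is exactly $3^m$. The same method shows that unification with parameters is unitary and determines the complexity of admissibility in every extension of R-mingle.
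\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The subject of this paper is admissibility in quasivarieties of Sugihara algebras. These quasivarieties correspond to the finitary extensions of the relevant logic R-mingle (RM), and the variety $\SA$ of all Sugihara algebras corresponds to RM itself \cite{Du70,BD86}. Definitions are collected in Section~\ref{sec:prelim}.

A rule is admissible in a logic if every substitution that turns its premises into theorems does the same for its conclusion. One way to describe such rules is to give a \emph{basis}, a set of admissible rules from which all the others follow. This has been done for intuitionistic logic \cite{Iem01} and for many modal logics \cite{Je15}. For RM, Metcalfe \cite{Me16} found bases for the implication, implication--fusion and multiplicative fragments, and showed that the last of these has no finite basis.

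Another way is to give algebras in which the valid rules are exactly the admissible ones. Free algebras serve, but they are very large. Metcalfe and R\"othlisberger \cite{MR13} showed that a finitely generated quasivariety has a unique smallest set of such test algebras, its \emph{admissibility set}. Cabrer and Priestley \cite{CP18} used natural duality to compute this set for the quasivariety $\SA_k$ generated by the $k$-element Sugihara chain. It consists of one algebra $\B_k$, with $3\cdot2^n-4$ elements if $k=2n$ and $5\cdot2^n-4$ elements if $k=2n+1$. They recorded as open the problem of finding bases for RM and for the logics of $\SA_k$ with $k>4$. Krawczyk \cite{Kr24} has since classified the structurally complete extensions of RM, that is, the quasivarieties generated by free Sugihara algebras of infinite rank.

We extend the theorem of Cabrer and Priestley in two directions. We treat every quasivariety of Sugihara algebras. We also allow rules to contain \emph{parameters}, atoms which substitutions must leave fixed \cite{Ry97,Je15}. Theorem~\ref{thm:main} constructs test algebras in this generality and shows that each of them is unavoidable. With $m$ parameters the admissibility set of $\SA_k$ ($k\geq3$) has exactly
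\[
(2h-1)^m+(2h)^m-(2h-2)^m,\qquad h=\lfloor (k-1)/2\rfloor,
\]
members. The case $m=0$ is the theorem of \cite{CP18}. RM has no finite admissibility set, but $\B_{2r}$ is the smallest Sugihara algebra that tests its rules in $r$ variables.

We then solve the basis problem in the same generality. Write $|x|$ for $x\to x$ and $x\prec y$ for $\neg(|y|\to|x|)$, and consider the rules
\[
\frac{x\prec y}{z}\ (\Ro),\qquad
\frac{z\vee\bigl((x\prec y)\wedge(y\prec z)\bigr)}{z}\ (\Rev),\qquad
\frac{z\vee\bigl((x\prec y)\wedge(y\prec z)\bigr)}{z\vee y}\ (\Rod).
\]
Without parameters, $\Ro$ and $\Rev$ form a basis for RM and for every $\SA_{2n}$, while $\Ro$ and $\Rod$ form a basis for every $\SA_{2n+1}$. With $m\geq1$ parameters we give a basis of $3^m$ rules. For RM, and for $\SA_k$ with $k\geq5$, these bases have the least possible size.

Our tool is a representation of finite Sugihara algebras by trees. This representation is not new in substance: see the structure theory of Blok and Dziobiak \cite{BD86}, the duality of Fussner and Galatos \cite{FG19}, and the tree description of free algebras reported in \cite{Pr19}. We prove the version we need directly. We also claim no novelty for the parameter-free description of the quasivarieties generated by free algebras, for which see \cite{CP18,Kr24}. The use of projective algebras in unification is due to Ghilardi \cite{Gh97}, and the idea of expressing extension properties of models by rules comes from \cite{Iem01,Je15}. The main new step is a game on trees which identifies the nodes that unifiers can reach. In the finite-valued case the game has a budget, and the parity of the budget accounts for the difference between the odd and even cases.

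Sections~\ref{sec:prelim} and~\ref{sec:trees} contain preliminaries and the tree representation. Section~\ref{sec:test} introduces the game and derives a test for admissibility. The admissibility algebras are constructed in Section~\ref{sec:algebras}, and the bases in Sections~\ref{sec:free} and~\ref{sec:param}. Section~\ref{sec:overview} determines the complexity of admissibility, tabulates the results, and transfers the basis for RM to Sugihara monoids.

\section{Sugihara algebras: preliminaries}\label{sec:prelim}

Let $\Z$ be the algebra on the integers in which $\wedge$ and $\vee$ are minimum and maximum, $\neg a=-a$, and $a\to b$ is $(-a)\vee b$ if $a\leq b$ and $(-a)\wedge b$ if $a>b$. It generates the variety $\SA$. The term $|a|=a\to a$ gives the modulus. The subalgebra generated by a non-empty subset of $\Z$ consists of its members and their negatives. Let $\Z_{2n+1}$ and $\Z_{2n}$ be the subalgebras on $\{-n,\dots,n\}$ and $\{-n,\dots,n\}\setminus\{0\}$. The map
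\[
g(a)=a-\sgn a
\]
is an endomorphism of $\Z$. We use the following facts about $\Z$ without comment:
\[
a\to b\geq0\iff a\leq b,\qquad\qquad a\prec b\geq0\iff |a|<|b|\ \text{ or }\ a=b=0 .
\]

For finite $k\geq2$ put $\SA_k=\mathbb{ISP}(\Z_k)$ and $\V_k=\mathbb{HSP}(\Z_k)$, and put $\SA_\infty=\V_\infty=\SA$. We need three standard results \cite{Du70,BD86}. The variety $\SA$ is locally finite. Its non-trivial subvarieties are the $\V_k$ with $2\leq k\leq\infty$. The finite subdirectly irreducible members of $\V_k$ are, up to isomorphism, the $\Z_j$ with $2\leq j\leq k$.

Throughout, we fix $k$ with $2\leq k\leq\infty$. For a positive integer $j$, let $\rd{j}$ be the least integer that is at least $j$ and has the parity of $k$. If $k=\infty$, put $\rd{j}=\infty$. We agree that $\infty-j=\infty$.

We also fix a set $P$ of $m\geq0$ parameters. An \emph{atom} is a variable or a parameter, a \emph{literal} is an atom or its negation, and an \emph{alphabet} is a finite non-empty set of atoms containing $P$. A \emph{$P$-algebra} is a Sugihara algebra with a constant for each parameter. Assignments into a $P$-algebra must send each parameter to its constant.

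An element $a$ is \emph{designated} if $a=|a|$. In a power of $\Z$ this says that no coordinate is negative. A rule $\Gamma/\varphi$, with $\Gamma$ a finite set of formulas, is \emph{valid} in a $P$-algebra if every assignment that designates the members of $\Gamma$ designates $\varphi$. Since $a=b$ exactly when $(a\to b)\wedge(b\to a)$ is designated, rules and quasi-identities are interchangeable.

Let $\K$ be any quasivariety of Sugihara algebras that generates $\V_k$. Its free algebra $\F_k(Y)$ on an alphabet $Y$ depends only on $k$, and is a $P$-algebra in the obvious way. A \emph{unifier} of $\Gamma$ is a substitution that fixes the parameters and turns the members of $\Gamma$ into theorems. Up to equivalence, it is an assignment into some $\F_k(Y)$ that designates them. Thus a rule is \emph{admissible} exactly when it is valid in every $\F_k(Y)$. This does not change if $P$ is enlarged, since parameters that do not occur in the rule can be renamed as variables.

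Let $\Adm$ be the quasivariety of $P$-algebras generated by the $\F_k(Y)$. A set of rules is a \emph{basis over $\K$} if its models among the $P$-algebras with reduct in $\K$ are precisely the members of $\Adm$. A basis over $\V_k$ is therefore a basis over every such $\K$.

The \emph{admissibility set} is the finite set of finite algebras that generates $\Adm$ and whose multiset of cardinalities is least in the multiset order. We use the following result \cite[Section~3]{MR13}: if a quasivariety is generated by finitely many finite, relatively subdirectly irreducible algebras, none of which embeds in another, then these form its least generating set, uniquely up to isomorphism.

\section{Trees and finite Sugihara algebras}\label{sec:trees}

\begin{df}[tree]
A \emph{tree} is a finite ordered set $S$ with a least element, the \emph{root}, in which every $\down u$ is a chain. Some maximal nodes other than the root are declared \emph{closed}, and all other nodes are \emph{open}. The \emph{depth} $\delta(u)$ is the number of nodes strictly below $u$. The \emph{weight} $\|u\|$ is $2\delta(u)$ if $u$ is closed and $2\delta(u)+1$ if $u$ is open. For open $v\leq u$ we put $\|u\|_v=\|u\|-2\delta(v)$. A \emph{$k$-tree} is a tree in which all weights are at most $k$. A \emph{subtree} is a non-empty down-set, with the inherited structure.
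\end{df}

Let $\E(S)$ be the set of maps $a\colon S\to\Z$ that vanish at the root, are non-zero at closed nodes, and satisfy $g(a(v))=a(u)$ whenever $v$ is a child of $u$. Since $g$ is an endomorphism, $\E(S)$ is a subalgebra of $\Z^S$. Gluing two trees at their roots produces the direct product of their algebras.

An element $a$ is determined by its signs, because $a(u)=\sum_{v\leq u}\sgn a(v)$. The maps $S\to\{-1,0,1\}$ that occur as $\sgn\circ\, a$ are those that vanish at the root, are non-zero at closed nodes, and pass non-zero values on to children. Such a map on a subtree extends to $S$: give each new node the sign of its parent if that is non-zero, and $1$ otherwise. Applying this to the subtree $\down u$, we obtain
\begin{equation}\label{eq:values}
\{\,a(u)\mid a\in\E(S),\ a(v)=0\,\}=\Z_{\|u\|_v}\qquad\text{for open }v\leq u .
\end{equation}
In particular, if $S$ is a $k$-tree then $\E(S)\in\V_k$. For an up-set $W$ not containing the root, let $\nu_W$ be the element with sign $-1$ on $W$, sign $1$ at the closed nodes outside $W$, and sign $0$ elsewhere.

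From now on every tree $S$ carries an element $p^S\in\E(S)$ for each $p\in P$, so that $\E(S)$ is a $P$-algebra. The \emph{label} $\ell(u)$ of a node is the map $p\mapsto\sgn p^S(u)$. A \emph{morphism} $f\colon S\to S'$ is a map that preserves the root, labels and closed nodes, and is such that $f(v)$ is $f(u)$ or a child of $f(u)$ whenever $v$ is a child of $u$. The image of $f$ is a subtree, and $f$ does not increase depths or weights.

\begin{lem}\label{lem:star}
A morphism $f\colon S\to S'$ induces a homomorphism $f^*\colon\E(S')\to\E(S)$ of $P$-algebras, given by $\sgn f^*(a)(u)=\sgn a(f(u))$. If $f$ is surjective then $f^*$ is injective.
\end{lem}

\begin{proof}
Fix $u$ and let $d=\delta(f(u))$. For $0\leq r\leq d$, let $\eta(r)$ be the number of $v\leq u$ with $\delta(f(v))>d-r$, and put $\eta(-r)=-\eta(r)$. Then $\eta$ is strictly increasing, so it embeds $\Z_{2d+1}$ in $\Z$. Also $f^*(a)(u)=\eta(a(f(u)))$ for all $a$. Hence $f^*$ is a homomorphism in each coordinate. It preserves the constants because $f$ preserves labels, and the last claim is clear.
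\end{proof}

For an alphabet $X$, let $T(X)$ be the set of maps $u\colon X\to\Z$ whose non-zero moduli form an initial segment $\{1,\dots,d\}$, with $d\geq0$. The root is the zero map, the parent of any other $u$ is $g\circ u$, and $u$ is closed if it omits $0$. Then $\delta(u)=d$, and the values of the literals under $u$ fill $\Z_{\|u\|}$. Each atom $x$ gives an element $\hat x\colon u\mapsto u(x)$ of $\E(T(X))$, and we interpret $p\in P$ as $\hat p$. Let $T_k(X)$ be the subtree of nodes of weight at most $k$.

\begin{prop}[representation]\label{prop:rep}
Let $X$ be an alphabet.
\begin{enumerate}
\item For a $k$-tree $S$, morphisms $f\colon S\to T_k(X)$ correspond bijectively to assignments $X\to\E(S)$, by $x\mapsto f^*(\hat x)$. The value of a formula $\varphi$ at $u$ then has the sign of $f(u)(\varphi)$.
\item Every $k$-tree is isomorphic to a subtree of some $T_k(Y)$.
\item If $S$ is a subtree of $T(X)$, then the elements $\hat x$ generate $\E(S)$.
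\item If a $P$-algebra $\A$ in $\V_k$ is generated by an assignment $\sigma\colon X\to\A$, then there are a subtree $S$ of $T_k(X)$ and an isomorphism $\A\to\E(S)$ sending $\sigma(x)$ to $\hat x$. In particular $\F_k(X)\cong\E(T_k(X))$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given an assignment $\sigma$, obtain $f(u)$ from the map $x\mapsto\sigma(x)(u)$ by closing the gaps between its moduli. Let $v$ be a child of $u$. If no atom becomes non-zero at $v$, then $f(v)=f(u)$. Otherwise $f(v)$ is a child of $f(u)$. So $f$ is a morphism, and it induces $\sigma$. It is the only one, because a node of $T(X)$ and its children all have different sign vectors. The claim about $\varphi$ follows from Lemma~\ref{lem:star}.

(ii) Take an assignment onto $\E(S)$, with morphism $f$. If $u\nleq v$, then $\nu_{\up u}$ is negative at $u$ and not at $v$, so $f$ is injective. As $\nu_\emptyset$ vanishes at open nodes, $f$ sends open nodes to open nodes. Hence $f$ is an isomorphism onto its image.

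(iii) We use two-point interpolation, as in \cite{BP75}. Let $a\in\E(S)$. It suffices to find, for all $u,v\in S$, a formula $t_{u,v}$ that agrees with $a$ at $u$ and $v$. For then $\bigwedge_u\bigvee_v t_{u,v}$ agrees with $a$ everywhere.

If $u\leq v$, take a literal that agrees with $a$ at $v$; it also agrees at $u$. Now let $u,v$ be incomparable, with greatest common predecessor $w$. If $a(w)\neq0$, a literal that agrees with $a$ at $w$ agrees with it throughout $\up w$. Suppose that $a(w)=0$, and let $L$ be the set of literals that vanish at $w$. Their values at $u$ fill $\Z_{\|u\|_w}$, and likewise at $v$. So there are $l_u,l_v\in L$ with $u(l_u)=a(u)$ and $v(l_v)=a(v)$.

Put $M=\delta(u)-\delta(w)$ and $N=\delta(v)-\delta(w)$. The children of $w$ below $u$ and $v$ are different. So, after exchanging $u$ and $v$ if necessary, some $l\in L$ has $u(l)=M$ and $v(l)<N$. The formula $t=(\bigvee L)\to l$ takes the value $M$ at $u$ and $-N$ at $v$. Thus $(l_u\wedge t)\vee(l_v\wedge\neg t)$ serves as $t_{u,v}$.

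(iv) Let $S$ consist of the nodes of $T_k(X)$ of the form $\eta\circ\sigma$, where $\eta\colon\A\to\Z$ is a homomorphism of Sugihara algebras. This is a subtree. The algebra $\A$ is finite, and each surjection onto a $\Z_j$ with $j\leq k$ gives a node of $S$. These surjections separate points, so $\A$ embeds in $\Z^S$ with $\sigma(x)\mapsto\hat x$. The image is $\E(S)$ by (iii). For the free algebra, $S=T_k(X)$.
\end{proof}

For a finite set $\Gamma$ of formulas over $X$, let
\[
S_\Gamma=\{\,u\in T_k(X)\mid u(\gamma)\geq0\text{ for all }\gamma\in\Gamma\,\}.
\]
This is a subtree. By Proposition~\ref{prop:rep}(i), \emph{a rule $\Gamma/\varphi$ fails in $\E(R)$, for a $k$-tree $R$, if and only if the image of some morphism $R\to S_\Gamma$ contains a node at which $\varphi$ is negative.}

Single nodes can also be described by formulas. For a non-root node $w$ of $T(X)$, with $l,l'$ ranging over literals, put
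\[
\chi_w=\bigvee_{w(l)>w(l')}(l\to l')\ \ \vee\bigvee_{w(l)=w(l')\neq0}\neg(l\to l').
\]

\begin{lem}\label{lem:chi}
For $u\in T(X)$ we have $u(\chi_w)<0$ if and only if $w\leq u$.
\end{lem}

\begin{proof}
The inequality says that $u(l)>u(l')$ whenever $w(l)>w(l')$, and that $u(l)=u(l')\neq0$ whenever $w(l)=w(l')\neq0$. Equivalently, the literals that are positive under $w$ occupy the top $\delta(w)$ positive values of $u$, in the same order and with the same ties. This means that $w=g^{\delta(u)-\delta(w)}\circ u$.
\end{proof}

\section{Saturated trees and a test for admissibility}\label{sec:test}

We now introduce the game. One player gives signs to more and more parameters, and the other must follow in the tree.

\begin{df}[moves and answers]
A label $e\colon P\to\{-1,0,1\}$ is \emph{total} if it omits $0$. A \emph{move} from $e$ is a label that agrees with $e$ wherever $e$ is non-zero, and is either total or different from $e$. A \emph{play} from $e$ is a sequence $e=e_0,e_1,\dots,e_d$ of successive moves in which none of $e_1,\dots,e_{d-1}$ is total. It is \emph{closed} if $d\geq1$ and $e_d$ is total. Its weight is $2d$ if it is closed and $2d+1$ otherwise. In particular a total move has weight $2$, and any other move has weight $3$.

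A path $u_0,\dots,u_d$ of successive children, with $u_0$ open, \emph{answers} the play if $\ell(u_i)=e_i$ for all $i$ and $u_d$ is closed exactly when the play is. A non-root node is an \emph{answer} if it answers a move from its parent. This means that it is closed, or that its label is non-total and differs from that of its parent.
\end{df}

For $1\leq j\leq\infty$, let $G_j(e)$ be the finite tree of plays from $e$ of weight at most $j$, ordered by extension, with each play labelled by its last entry. (Its root has label $e$, so it is a tree over $P$ in the sense of Section~\ref{sec:trees} only when $e=0$.)

An open node $u$ is \emph{$j$-saturated} if every move from $\ell(u)$ of weight at most $j$ is answered by a child of $u$ that is closed or $(j-2)$-saturated. Equivalently, the tree contains a copy of $G_j(\ell(u))$ rooted at $u$, in which children remain children and labels and closed nodes are matched. The property becomes weaker as $j$ decreases.

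A $k$-tree is \emph{saturated} if, at every open node $u$, all moves of weight at most $k-2\delta(u)$ are answered. Every open node $u$ is then $(k-2\delta(u))$-saturated. The tree $G_k(0)$ is saturated, and so is $T_k(X)$. To answer a move in $T_k(X)$, give the parameters their prescribed signs, and make the remaining variables non-zero only if the move is total.

\begin{lem}\label{lem:sat}
Let $S$ be a $k$-tree.
\begin{enumerate}
\item If $f$ is a morphism, $u$ is $j$-saturated and $f(u)$ is open, then $f(u)$ is $j$-saturated.
\item If $R$ is saturated, every morphism from a subtree of $S$ to $R$ extends to $S$.
\item If $R$ is saturated, it is a retract of some $T_k(Y)$. Hence $\E(R)$ is a retract of $\F_k(Y)$ and belongs to $\Adm$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A child $v$ of $u$ that answers a move is closed or has a new label. So $f(v)$ is a child of $f(u)$, and it answers the same move. Now use downward induction on $u$.

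(ii) We extend the morphism $f$ to one new node $v$ at a time. Let $u$ be the parent of $v$. If $f(u)$ is closed, or if $\ell(v)=\ell(u)$ is non-total, put $f(v)=f(u)$. Otherwise $\ell(v)$ is a move from $\ell(u)$. Its weight is at most $\|v\|_u\leq k-2\delta(f(u))$, so we may take for $f(v)$ a child of $f(u)$ that answers it.

(iii) Embed $R$ in $T_k(Y)$ by Proposition~\ref{prop:rep}(ii), and extend the identity map of $R$ by (ii).
\end{proof}

\begin{df}[core]
The \emph{core} $S^\circ$ of a $k$-tree $S$ is empty if the root is not $k$-saturated. Otherwise it is the subtree
\[
S^\circ=\{\,u\in S\mid\text{every open }v\leq u\text{ is }\rd{\|u\|_v}\text{-saturated}\,\}.
\]
\end{df}

\begin{prop}[universal morphism]\label{prop:core}
Let $S$ be a $k$-tree. If $S^\circ$ is empty, no saturated tree has a morphism to $S$. Otherwise there are a saturated tree $U$ and a morphism $\varepsilon\colon U\to S$, with image $S^\circ$, through which every morphism from a saturated tree to $S$ factors.
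\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lem:sat}(i). Suppose that the root of $S$ is $k$-saturated.

If $k=\infty$, take $U=S^\circ$, which is saturated. By Lemma~\ref{lem:sat}(i), the image of a saturated tree is a subtree whose open nodes are all $\infty$-saturated. So it lies in $S^\circ$.

Let $k$ be finite. A \emph{walk} is a sequence $(s_0,\dots,s_d)$ in which $s_0$ is the root, each later term is equal to or a child of the preceding one, and only $s_d$ may be closed. Order walks by extension. Give a walk the label of $s_d$, and declare it closed if $s_d$ is closed. Let $U$ be the tree of walks of weight at most $k$ in which every open $s_i$ is $(k-2i)$-saturated, and let $\varepsilon$ send a walk to its last term. The definition of $(k-2d)$-saturation, applied to $s_d$, shows that $U$ is saturated.

Let $R$ be saturated and let $f\colon R\to S$ be a morphism. If $r_0,\dots,r_d=r$ is the path from the root to $r$, let $f'(r)$ be $(f(r_0),\dots,f(r_d))$, cut off after its first closed term if it has one. This walk has weight at most $\|r\|$, and it lies in $U$ by Lemma~\ref{lem:sat}(i). The map $f'$ is a morphism and $\varepsilon f'=f$.

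It remains to find the image of $\varepsilon$. Suppose that a walk $(s_0,\dots,s_d)$ in $U$ ends at $u$, and let $v\leq u$ be open. Then $v=s_i$ for some $i$, and $\delta(u)-\delta(v)\leq d-i$. Hence $\|u\|_v\leq k-2i$, and so $\rd{\|u\|_v}\leq k-2i$. Thus $u\in S^\circ$.

Conversely, let $u\in S^\circ$. Consider the walk that waits at the root for $t=(k-\rd{\|u\|})/2$ steps and then goes straight to $u$. Its weight is at most $k$. A non-root node $v\leq u$ occurs in position $i=t+\delta(v)$, and $k-2i=\rd{\|u\|_v}$. So the walk belongs to $U$.
\end{proof}

\begin{thm}[admissibility test]\label{thm:test}
Let $\Gamma/\varphi$ be a rule over an alphabet $X$.
\begin{enumerate}
\item The rule is admissible if and only if $u(\varphi)\geq0$ for every $u\in S_\Gamma^\circ$.
\item The set $\Gamma$ has a unifier if and only if the root of $S_\Gamma$ is $k$-saturated. In that case it has a most general unifier.
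\item For a subtree $S$ of $T_k(X)$ with more than one node, the following are equivalent: $\E(S)\in\Adm$; all admissible rules over $X$ are valid in $\E(S)$; $S^\circ=S$.
\end{enumerate}
\end{thm}

\begin{proof}
Unifiers of $\Gamma$ correspond to morphisms $T_k(Y)\to S_\Gamma$, and composition of substitutions corresponds to composition of morphisms. If $S_\Gamma^\circ$ is empty, there are no unifiers. Otherwise take $\varepsilon\colon U\to S_\Gamma$ from Proposition~\ref{prop:core}. Take also $\iota\colon U\to T_k(Y)$ and $\pi\colon T_k(Y)\to U$ with $\pi\iota$ the identity. Then $\varepsilon\pi$ is a unifier with image $S_\Gamma^\circ$. Every unifier has the form $\varepsilon f'=(\varepsilon\pi)(\iota f')$, and so is an instance of it. This proves (i) and (ii).

For (iii), if $S^\circ=S$ then $\E(S)$ embeds in the algebra of a saturated tree, and so lies in $\Adm$. Members of $\Adm$ validate all admissible rules. Finally, suppose that $S^\circ\neq S$, and choose a non-root $u\in S\setminus S^\circ$. For $\Gamma=\{\chi_w\mid w\in T_k(X)\setminus S\}$ we have $S_\Gamma=S$. The rule $\Gamma/\chi_u$ is admissible by (i), and it fails in $\E(S)$.
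\end{proof}

Part (ii) also settles rules with several conclusions. Such a rule is admissible exactly when its premises have no unifier, or one of its conclusions follows admissibly from them.

\section{Admissibility algebras}\label{sec:algebras}

In this section $k\geq3$. If $k$ is finite, put $h=\lfloor(k-1)/2\rfloor$, the greatest depth of an open node in a $k$-tree. If $k=\infty$, let $h$ range over all positive integers. Let $I$ be the set of maps $\alpha\colon P\to\Z_{2h+1}$ that omit $0$ or omit both $1$ and $-1$. We regard $h$ as part of the data of $\alpha$.

For $\alpha\in I$ we build a tree $C_\alpha$. Begin with a chain $s_0<\dots<s_h$ of open nodes, the \emph{spine}, where $s_i$ has label $\sgn\circ\, g^{h-i}\circ\alpha$. The condition $\alpha\in I$ says precisely that $s_h$ is not an answer. At each $s_i$ attach a copy of $G_{k-2i}(\ell(s_i))$ by its root. If $s_{i+1}$ is an answer, leave out the plays that begin with the move it answers. The tree $C_\alpha$ is saturated, and every node off the spine is an answer. Put
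\[
\B_\alpha=\E(C_\alpha).
\]

\begin{thm}[admissibility algebras]\label{thm:main}
Let $3\leq k\leq\infty$.
\begin{enumerate}
\item A rule is admissible if and only if it is valid in $\B_\alpha$ for every $\alpha\in I$.
\item A class $\mathcal C\subseteq\Adm$ generates $\Adm$ as a quasivariety if and only if every $\B_\alpha$ embeds in a member of $\mathcal C$.
\item If $k$ is finite, the $\B_\alpha$ are pairwise non-isomorphic and form the admissibility set. Their number is $(2h-1)^m+(2h)^m-(2h-2)^m$, where $0^0=1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Each $\B_\alpha$ lies in $\Adm$, by Lemma~\ref{lem:sat}(iii). Suppose that $\Gamma/\varphi$ is not admissible. Then there are a saturated tree $R$, a morphism $f\colon R\to S_\Gamma$ and a node $r$ such that $\varphi$ is negative at $f(r)$. It suffices to find a morphism $C_\alpha\to R$ whose image contains $r$.

Let $r'\leq r$ be the last node that is not an answer; the root is such a node. Then $r'$ is open. Put $d=\delta(r')$. We have $d\leq h$ if $k$ is finite, and we choose $h\geq d$ otherwise. Form a spine by copying $\down r'$ and then repeating the label of $r'$ a further $h-d$ times. None of $s_d,\dots,s_h$ is an answer. So this is the spine of some $C_\alpha$ with $\alpha\in I$, and the whole of $G_{k-2d}(\ell(r'))$ is attached at $s_d$.

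The path from $r'$ to $r$ answers a play of weight at most $k-2d$. Hence $\down r$ is isomorphic to a subtree of $C_\alpha$. By Lemma~\ref{lem:sat}(ii), this isomorphism gives the required morphism $C_\alpha\to R$.

(ii) Sufficiency follows from (i). For necessity, let $X=P\cup\{x_0,\dots,x_h\}$. Let $u_\alpha\in T_k(X)$ extend $\alpha$ by $x_i\mapsto i$, and write $\chi_\alpha$ for $\chi_{u_\alpha}$. We identify $\down u_\alpha$ with the spine of $C_\alpha$. By Lemma~\ref{lem:sat}(ii), the inclusion of the spine in $T_k(X)$ extends to $C_\alpha$, so $\chi_\alpha$ fails in $\B_\alpha$. Hence it fails in some member of any generating class. It is now enough to prove that
\begin{equation}\label{eq:embed}
\text{$\B_\alpha$ embeds in every $\A\in\Adm$ in which $\chi_\alpha$ fails.}
\end{equation}
A refuting assignment generates a subalgebra $\E(S)$ of $\A$, where $S$ is a subtree of $T_k(X)$ containing $u_\alpha$. By Theorem~\ref{thm:test}(iii), $S^\circ=S$. Since $\rd{2h+1-2i}=k-2i$, each $s_i$ is $(k-2i)$-saturated in $S$. The answers witnessing this extend the spine to a subtree of $S$ isomorphic to $C_\alpha$. By Lemma~\ref{lem:sat}(ii), $S$ retracts onto this subtree. Lemma~\ref{lem:star} now gives \eqref{eq:embed}.

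(iii) Suppose that $\chi_\alpha$ fails in $\B_\beta$. Then some morphism $C_\beta\to T_k(X)$ sends a node $v$ to $u_\alpha$. The node $v$ is open and has depth at least $h$, hence exactly $h$. So $\down v$ is mapped isomorphically onto $\down u_\alpha$, and $v$ is not an answer. Therefore $v$ is the top of the spine of $C_\beta$, and $\beta=\alpha$. It follows that $\B_\alpha$ does not embed in any other $\B_\beta$.

In a subdirect representation of $\B_\alpha$ within $\Adm$, some factor refutes $\chi_\alpha$. By \eqref{eq:embed} that factor is at least as large as $\B_\alpha$, and so is isomorphic to it. Thus $\B_\alpha$ is relatively subdirectly irreducible, and the result quoted from \cite{MR13} applies. The count of $I$ is by inclusion and exclusion.
\end{proof}

\begin{ex}
Let $P=\emptyset$. There is one label and one move, and the move is total. For finite $k$ there is a single tree $C_\alpha$: a spine in which each node of depth less than $\lfloor k/2\rfloor$ has one closed child. Its algebra $\B_k$ satisfies
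\[
\B_k\cong\Z_2\times\bot\B_{k-2}\top,\qquad \B_1=\Z_1,\quad\B_2=\Z_2,
\]
where $\bot\A\top$ is $\A$ with new least and greatest elements adjoined. This recovers the algebras of \cite{CP18} and their cardinalities. For $k=\infty$ we obtain $\B_4,\B_6,\dots$, so by Theorem~\ref{thm:main}(ii) no finite set of finite algebras tests admissibility in RM.

With one parameter $p$ and $k=3$, the admissibility set consists of three expansions of $\Z_2\times\Z_2\times\Z_3$. They are given by $p=(1,-1,a)$ for $a\in\Z_3$.
\end{ex}

Once the number of variables is fixed, RM does have a smallest test algebra.

\begin{coro}[the admissibility algebra of RM in $r$ variables]\label{cor:rm}
Let $r\geq1$. A parameter-free rule in $r$ variables is admissible in RM if and only if it is valid in $\B_{2r}$. Every Sugihara algebra with this property contains a copy of $\B_{2r}$.
\end{coro}

\begin{proof}
Take $k=\infty$, $P=\emptyset$ and $X=\{x_1,\dots,x_r\}$. We have $\B_{2r}=\E(C)$, where $C$ is a chain of $r$ open nodes, each with one closed child. This tree is saturated, so admissible rules are valid in $\B_{2r}$. If $\Gamma/\varphi$ is not admissible, then $\varphi$ is negative at a node $u$ of the saturated tree $S_\Gamma^\circ$. Open nodes of $T(X)$ have depth less than $r$, so $\down u$ is isomorphic to a subtree of $C$. By Lemma~\ref{lem:sat}(ii), the rule fails in $\E(C)$.

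Now let $\A$ have the stated property, and define $w\in T(X)$ by $w(x_i)=i$. The formula $\chi_w$ is not a theorem, so it fails in $\A$. A refuting assignment generates a subalgebra $\E(S)$ with $w\in S\subseteq T(X)$, and $S^\circ=S$ by Theorem~\ref{thm:test}(iii). Each of the $r$ open predecessors of $w$ therefore has a closed child. So $S$ contains a copy of $C$ and retracts onto it.
\end{proof}

\section{Bases of admissible rules: parameter-free case}\label{sec:free}

The three rules displayed in Section~\ref{sec:intro} all assert that certain nodes have closed children.

\begin{lem}\label{lem:rules}
Let $S$ be a tree with more than one node.
\begin{enumerate}
\item $\Ro$ is valid in $\E(S)$ if and only if the root has a closed child.
\item $\Rev$ is valid in $\E(S)$ if and only if every open non-root node has a closed child.
\item $\Rod$ is valid in $\E(S)$ if and only if every non-maximal non-root node has a closed child.
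\end{enumerate}
\end{lem}

\begin{proof}
If $x$ and $y$ vanish at a node, then $|x|=|y|=1$ at any closed child of it, and $x\prec y$ is negative there. This proves sufficiency in (i).

Suppose that the premise of $\Rev$ is designated and $z(u)<0$. Let $v\leq u$ be the first node at which $z$ is negative, so that $v$ is not the root and $z(v)=-1$. Both $x\prec y$ and $y\prec z$ are non-negative throughout $\up v$. At $v$ this forces $y(v)=0$, and then $x(v)=0$. So $v$ is open and has no closed child. If also $y(u)<0$, then $v<u$, and $v$ is not maximal. This proves sufficiency in (ii) and (iii).

Conversely, let $v$ be an open node with no closed child. Put $W_i=\{u\geq v\mid\delta(u)\geq\delta(v)+i\}$, and let $y=\nu_{W_1}$ and $x=\nu_{W_2}$. At a node $u\geq v$ with $\delta(u)=\delta(v)+i$ we have $y(u)=-i$ and $|x(u)|=\max\{i-1,0\}$. So $x\prec y$ is non-negative on $\up v$.

If $v$ is the root, then $\Ro$ fails, since $\E(S)$ has an undesignated element. Otherwise put $z=\nu_{W_0}$. Then $z(u)=-i-1$ at the nodes $u$ just considered, and $z$ is non-negative outside $\up v$. So the premise of $\Rev$ is designated. Now $z$ is negative at $v$, and $z\vee y$ is negative at every child of $v$.
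\end{proof}

\begin{thm}[two-rule bases]\label{thm:free}
Let $P=\emptyset$, and let $\K$ be a quasivariety that generates $\V_k$. If $k$ is even or infinite, $\{\Ro,\Rev\}$ is a basis over $\K$. If $k$ is odd, $\{\Ro,\Rod\}$ is a basis over $\K$. In particular, $\Ro$ and $\Rev$ form a basis for the admissible rules of RM.
\end{thm}

\begin{proof}
By local finiteness and Proposition~\ref{prop:rep}(iv), it suffices to consider $\E(S)$, where $S$ is a subtree of some $T_k(X)$ with more than one node. Every open node is $1$-saturated. For $j\geq2$, an open node is $j$-saturated exactly when it has a closed child.

If $k$ is even or infinite, then $\rd{1}\geq2$. So $S^\circ=S$ says that every open node has a closed child. If $k$ is odd, then $\rd{1}=1$, and $S^\circ=S$ says that every non-maximal node has a closed child. Now apply Lemma~\ref{lem:rules} and Theorem~\ref{thm:test}(iii).
\end{proof}

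\section{Bases of admissible rules: general case}\label{sec:param}

With parameters we need rules which assert that a given play is answered. Let $Q\subseteq P$. Let $c$ be a play from the zero label, formed with $Q$ in place of $P$, which has $d\geq1$ moves and weight $\|c\|\leq k$. We say that a path \emph{answers $c$ on $Q$} if it answers $c$ when the parameters outside $Q$ are ignored.

Put $Y=\{y_1,\dots,y_{d+1}\}$. Let $\theta_c$ be the conjunction of the formulas $\chi_w$, taken over the nodes $w$ of $T(Q\cup Y)$ such that the path from the root to $w$ answers $c$. Put $j(c)=\rd{\|c\|}-2$ if $k$ is finite, and $j(c)=0$ if $k=\infty$. In both cases, for every integer $i\geq1$,
\begin{equation}\label{eq:threshold}
i>j(c)\iff\rd{i}\geq\|c\| .
\end{equation}
Writing $j=j(c)$, we define the rules
\[
\frac{\theta_c}{z}\ \ (\mathrm N_c),\qquad\qquad
\frac{z\vee\bigl(\theta_c\wedge\bigwedge_s(s\prec z)\bigr)}{z\vee\bigvee_{i=1}^{j}(x_i\to x_{i-1})}\ \ (\mathrm A_c).
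\]
Here $s$ ranges over $Q\cup Y\cup\{x_0,\dots,x_j\}$. When $j=0$ the conclusion of $\mathrm A_c$ is just $z$.

\begin{lem}\label{lem:plays}
Let $S$ be a tree with more than one node.
\begin{enumerate}
\item $\mathrm N_c$ is valid in $\E(S)$ if and only if some path from the root answers $c$ on $Q$.
\item $\mathrm A_c$ is valid in $\E(S)$ if and only if the following holds. Whenever $v$ is an open non-root node whose label vanishes on $Q$, and $\|u\|_v>j(c)$ for some $u\geq v$, some path from $v$ answers $c$ on $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be an open node whose label vanishes on $Q$. We first prove the following.

\smallskip
\noindent\textbf{Claim.} No path from $v$ answers $c$ on $Q$ if and only if $Y$ can be assigned elements vanishing at $v$ so that $\theta_c$ is non-negative on $\up v$.
\smallskip

Suppose that a path from $v$ to $v'$ answers $c$ on $Q$, and that the elements assigned to $Y$ vanish at $v$. At each step of the path some atom of $Q\cup Y$ becomes non-zero. Indeed, every move changes the label on $Q$ unless $Q=\emptyset$, in which case $d=1$ and $v'$ is closed. So the values of these atoms at $v'$ form a node $w$ of $T(Q\cup Y)$ whose path answers $c$. Hence $\theta_c$ is negative at $v'$.

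Conversely, suppose that no path from $v$ answers $c$ on $Q$. Put $y_i=\nu_{W_i}$, where $W_i=\{u\geq v\mid\delta(u)\geq\delta(v)+i\}$. Regard $\up v$ as a tree with root $v$ and parameter set $Q$. The assignment gives a morphism $f\colon\up v\to T(Q\cup Y)$. On the nodes at most $d$ steps above $v$, the map $f$ preserves depth, because $y_i$ becomes non-zero at step $i$. On these nodes it also preserves openness, because $y_{d+1}$ vanishes at the open ones.

If $\theta_c$ were negative at some $u\geq v$, then $w\leq f(u)$ for some node $w$ whose path answers $c$. The predecessor of $u$ that lies $d$ steps above $v$ would be mapped to $w$, and the path to it would answer $c$ on $Q$. This proves the Claim.

Part (i) is the Claim for the root. For (ii), suppose that the premise of $\mathrm A_c$ is designated and its conclusion is negative at $u$. Let $v\leq u$ be the first node at which $z$ is negative. Then $z(v)=-1$, and the second disjunct of the premise is non-negative on $\up v$. So every atom $s$ vanishes at $v$, and $v$ is open. By the Claim, no path from $v$ answers $c$ on $Q$. Moreover $x_0(u)<\dots<x_j(u)$, so \eqref{eq:values} gives $\|u\|_v>j$.

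Conversely, let $v$ and $u$ violate the condition in (ii). Assign $Y$ as in the Claim. By \eqref{eq:values}, choose $x_0,\dots,x_j$ vanishing at $v$ and strictly increasing at $u$. Put $z=\nu_{\up v}$. On $\up v$ every atom $s$ has smaller modulus than $z$, and elsewhere $z$ is non-negative. So the premise is designated, while the conclusion is negative at $u$.
\end{proof}

For each move $e$ from the zero label on $P$ that has weight at most $k$, choose a play $c(e)$ which begins with $e$ and has the greatest possible weight not exceeding $k$. Let $\mathrm A$ be the rule obtained from the finitely many rules $\mathrm A_c$, for all $Q$ and $c$ as above, by renaming their variables apart, collecting their premises and conjoining their conclusions. The premise of each $\mathrm A_c$ can be satisfied by designating its variable $z$. So $\mathrm A$ is valid in an algebra exactly when all the $\mathrm A_c$ are.

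\begin{thm}[bases with parameters]\label{thm:param}
Let $\K$ be a quasivariety that generates $\V_k$. The rule $\mathrm A$ and the rules $\mathrm N_{c(e)}$ form a basis over $\K$. If $m\geq1$ and $k\geq3$, this basis has $3^m$ members.
\end{thm}

\begin{proof}
We first check validity in $\E(R)$ for a saturated tree $R$ with more than one node. Each play $c(e)$ is answered from the root. Let $v$ and $u$ be as in Lemma~\ref{lem:plays}(ii). By \eqref{eq:threshold}, $\|c\|\leq\rd{\|u\|_v}\leq k-2\delta(v)$. Extend $c$ to a play from $\ell(v)$ of the same weight. To do so, leave the parameters outside $Q$ unchanged, except that they all become non-zero in the last move if $c$ is closed. This play is answered from $v$. Thus all the rules are admissible.

Conversely, let $S$ be a subtree of some $T_k(X)$ with more than one node, and suppose that the rules are valid in $\E(S)$. Put $\rho(v)=k$ if $v$ is the root, and
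\[
\rho(v)=\max_{u\geq v}\,\rd{\|u\|_v}
\]
for every other open node $v$. We show by downward induction that every open $v$ is $\rho(v)$-saturated. This gives $S^\circ=S$, and hence $\E(S)\in\Adm$.

Let $e$ be a move from $\ell(v)$ of weight at most $\rho(v)$. Choose a play $c$ that begins with $e$ and has the greatest possible weight not exceeding $\rho(v)$. If $v$ is the root, take $c=c(e)$; it is answered, by Lemma~\ref{lem:plays}(i). Otherwise let $Q$ be the zero set of $\ell(v)$ and regard $c$ as a play on $Q$. It is answered from $v$, by \eqref{eq:threshold} and Lemma~\ref{lem:plays}(ii).

Let $v'$ be the second node of the answering path and $u$ its last node. Then $v'$ answers $e$. If $v'$ is open, then $\rho(v')\geq\|u\|_{v'}=\|c\|-2$, so $v'$ is $(\|c\|-2)$-saturated by induction. The choice of $c$ gives $G_{\|c\|-2}(e)=G_{\rho(v)-2}(e)$. Hence $v'$ is $(\rho(v)-2)$-saturated, as required.

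Finally, if $m\geq1$ and $k\geq3$, the moves $e$ are the $3^m-1$ non-zero labels.
\end{proof}

For $k\geq5$ the bases in Theorems~\ref{thm:free} and~\ref{thm:param} are as small as they can be.

\begin{prop}[optimality]\label{prop:opt}
Let $5\leq k\leq\infty$ and $\SA_k\subseteq\K\subseteq\V_k$. Every basis over $\K$ has at least $\max\{2,3^m\}$ members. If $m=0$, one of them has at least three variables.
\end{prop}

\begin{proof}
Call a rule \emph{active} if its premises have a unifier, and \emph{passive} otherwise. Put $G=G_k(0)$. The premises of an active rule can be designated in every $P$-algebra in $\V_k$. By Lemma~\ref{lem:sat}(iii), those of a passive rule cannot be designated in the algebra of a saturated tree.

Let $\D$ be $\E(G)\times\Z_5$ if $k$ is odd, and $\E(G)\times\Z_6$ otherwise, with the parameters interpreted arbitrarily in the second factor. If $m\geq1$, then for each move $e$ from the zero label let $\D_e$ be the algebra of the tree obtained from $G$ by deleting the plays that begin with $e$. If $m=0$, there is one move $e$, and we put $\D_e=\Z_4$.

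All these algebras have reducts in $\SA_k$. Indeed, the algebra of a tree embeds in the product of the chains $\Z_{\|u\|}$ over its maximal nodes $u$, and for even $k$ these nodes are closed in our examples. None of the algebras is in $\Adm$. The algebra $\D$ refutes $\Rod$ or $\Rev$, according to the case, by Lemma~\ref{lem:rules}. In the tree of $\D_e$, the move $e$ is not answered at the root.

Since $\D$ maps onto $\E(G)$, every passive rule is valid in $\D$. So a basis contains an active rule.

The product $\D_e\times\E(G)$ is the algebra of a saturated tree. If an active rule failed in $\D_e$, it would fail in this product, and so would not be admissible. Hence a basis contains a passive rule whose premises can be designated in $\D_e$. No passive rule does this for two different moves $e$ and $e'$, because $\D_e\times\D_{e'}$ is also the algebra of a saturated tree. So a basis contains at least $\max\{1,3^m-1\}$ passive rules.

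Finally, let $m=0$, so that $\E(G)=\Z_2$. Every $2$-generated subalgebra of $\D$ embeds in $\Z_2\times\Z_4$ or, when $k$ is odd, in $\Z_2\times\Z_3$. These algebras lie in $\Adm$ by Lemma~\ref{lem:rules} and Theorem~\ref{thm:free}. So every admissible rule in two variables is valid in $\D$.
\end{proof}

\section{Admissibility for Sugihara algebras: overview and applications}\label{sec:overview}

The algebra $\B_{2r}$ has exponential size, but Theorem~\ref{thm:test} requires only local information about a tree. This leads to exact complexity bounds. They follow the pattern found by Je\v r\'abek \cite{Je20} for linear transitive modal logics. We use the standard fact that the truth of quantified Boolean formulas is PSPACE-complete, and is $\Pi^p_{2n}$-complete for $2n$ alternating blocks beginning with $\forall$ \cite{St76}.

\begin{thm}[complexity]\label{thm:cx}
Fix $k$ with $2\leq k\leq\infty$.
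\begin{enumerate}
\item For each fixed finite set of parameters, possibly empty, admissibility is coNP-complete.
\item With no bound on the number of parameters, admissibility is $\Sigma_{2n}^p$-complete if $k\in\{2n,2n+1\}$, and PSPACE-complete if $k=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:test}, $\Gamma/\varphi$ is not admissible exactly when two conditions hold. First, the root of $S_\Gamma$ is $k$-saturated. Second, there is $u\in S_\Gamma$ with $u(\varphi)<0$ such that every open non-root $v\leq u$ is $\rd{\|u\|_v}$-saturated. These last indices are at most $k-2$.

Nodes have polynomial size, and membership of $S_\Gamma$ can be checked in polynomial time. For fixed $P$ the trees $G_j(e)$ have bounded size, so we can guess $u$ and all the required copies of them. This gives the upper bound in (i). In general, $j$-saturation is expressed by at most $\min\{\lfloor j/2\rfloor,m+1\}$ pairs of quantifier blocks $\forall\exists$. So both conditions are in PSPACE. If $k\in\{2n,2n+1\}$, the first is in $\Pi^p_{2n}$ and the second is in $\Sigma^p_{2n-1}$. This gives the upper bounds in (ii).

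For the lower bounds, note that if $z$ is a new variable, then $\Gamma/z$ is not admissible exactly when $\Gamma$ has a unifier. A parameter-free formula has a unifier exactly when it is satisfiable in $\Z_2$: substitute $|x|$ and $\neg|x|$ for the two truth values. This proves (i).

For (ii), let $\Phi=\forall P_1\exists X_1\cdots\forall P_n\exists X_n\,\psi$, where the blocks are non-empty, $2n\leq k$, and $\psi$ uses only $\wedge,\vee,\neg$. Treat the members of the $P_i$ as parameters, and let $\Gamma$ consist of $\psi$ and the formulas
\[
\Bigl(\,\bigwedge_{p\in P_1\cup\dots\cup P_i}|p|\Bigr)\to|x|\qquad(1\leq i\leq n,\ x\in X_i).
\]
We show that $\Phi$ is true if and only if the root of $S_\Gamma$ is $k$-saturated.

Suppose that the root is $k$-saturated. Consider the plays that give signs to $P_i$ at move $i$; they have weight $2n$. The displayed formulas force the variables in $X_i$ to be non-zero after the $i$th answer, and their signs do not change later. The last node is closed, and its signs satisfy $\psi$. So the answers form a winning strategy for $\Phi$.

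Conversely, fix Skolem functions for $\Phi$. Answer each move by giving $X_i$ its Skolem values as soon as all of $P_1\cup\dots\cup P_i$ is non-zero. The displayed formulas are then non-negative at every node reached, and a total move leads to a closed node. The non-zero signs at such a node extend to a Boolean assignment that obeys the Skolem functions, and so satisfies $\psi$. A formula in $\wedge,\vee,\neg$ that is negative at a node is false under every such extension. Hence $\psi$ is non-negative at the node, and all the answers lie in $S_\Gamma$.
\end{proof}

Table~\ref{tab} collects our results for the cases in which Proposition~\ref{prop:opt} applies.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lcccc}
 & size of the admissibility set & basis & least size & complexity, \\
 & with $m$ parameters & for $m=0$ & of a basis & $m$ unbounded\\ \hline
$\SA_{2n}$, $n\geq3$ & $(2n-3)^m+(2n-2)^m-(2n-4)^m$ & $\Ro,\Rev$ & $\max\{2,3^m\}$ & $\Sigma^p_{2n}$\\[2pt]
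$\SA_{2n+1}$, $n\geq2$ & $(2n-1)^m+(2n)^m-(2n-2)^m$ & $\Ro,\Rod$ & $\max\{2,3^m\}$ & $\Sigma^p_{2n}$\\[2pt]
$\SA$ & no finite set & $\Ro,\Rev$ & $\max\{2,3^m\}$ & PSPACE
\end{tabular}
\caption{Admissibility sets, bases and complexity}\label{tab}
\end{table}

We close with the version $\mathrm{RM}^t$ of R-mingle that has a truth constant. Its algebras, the Sugihara monoids, are the Sugihara algebras with a constant $t$ naming the least designated element.

\begin{coro}[Sugihara monoids]
The rules $\Ro$ and $\Rev$ form a basis for the parameter-free admissible rules of $\mathrm{RM}^t$.
\end{coro}

\begin{proof}
The least designated element of $\E(S)$ is $\nu_\emptyset$. Treat $t$ as a variable, and let $R\subseteq T(X\cup\{t\})$ consist of the open nodes with $u(t)=0$ and the closed nodes with $u(t)=1$. By Proposition~\ref{prop:rep}, the Sugihara monoids generated by a finite set $X$ are the $\E(S)$ for subtrees $S$ of $R$, and $\E(R)$ is the free one. Every open node of $R$ has a closed child in $R$, so the two rules are admissible.

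Suppose that they are valid in a non-trivial $\E(S)$. Then every open node of $S$ has a closed child in $S$. For $u\in R\setminus S$, let $u^-$ be its last predecessor in $S$. Send $u$ to $u^-$ if $u$ is open, and to a closed child of $u^-$ in $S$ if $u$ is closed. This defines a retraction $R\to S$ that preserves both open and closed nodes. The induced embedding $\E(S)\to\E(R)$ therefore preserves $t$, and every admissible rule is valid in $\E(S)$.
\end{proof}

\end{document}
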